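\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dle}{\stackrel{\cdot}{\le}}
\newcommand{\dge}{\stackrel{\cdot}{\ge}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}
\title{A Short Derivation of the Distortion Exponent\\ of Hierarchical Code Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merhav determined the exponential rate of the characteristic function of the
distortion for two-stage tree-structured random source codes, and related its two
regimes to those of the generalized random energy model (GREM). We derive this
result from two elementary inequalities that hold at every block length. One
replaces a maximum by a sum of powers at each level of the tree. The other comes
from an encoder whose distortion has exactly the law of the total distortion of
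two independent unstructured codes. No moments of distance enumerators,
concentration bounds or constrained optimization are needed. The proof also shows
that when the first stage has the larger rate, the exponent is optimal for every
nonnegative argument, and not only for small ones. It extends to any fixed number
of stages.
\end{abstract}

\section{Introduction}

Random codes and mean-field spin glasses often share their mathematics. The
distances from a source word to the words of a random codebook are independent,
like the energies in Derrida's random energy model (REM) \cite{D81}, and the
distortion is the ground-state energy. When the codebook is built on a tree, the
distances are correlated like the energies in the generalized model, the GREM
\cite{D85}.

Merhav \cite{M09} pursued this correspondence for a binary code with two segments,
of rates $R_1$ and $R_2$, in which every codeword of the first segment has its own
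random codebook for the second. His main result is the exponential rate of
$\E\{e^{-s\Delta}\}$ for all $s\ge0$, where $\Delta$ is the Hamming distortion. It
exhibits a dichotomy. If $R_1<R_2$, the tree does no better than two separate
codes. If $R_1>R_2$, it matches an unstructured code of the same average rate, at
least for small $s$.

The proof in \cite{M09} writes $e^{-s\Delta}$ as a limit of fractional powers of a
partition function (see also \cite{M10}) and expands that function in distance
enumerators. Their fractional moments are found from doubly exponential tail
bounds, in four cases. The fourth case leads to a non-convex optimization problem,
which is solved separately on several ranges of $s$. Obuchi, Takahashi and Takeda
\cite{OTT} later recovered the exponent by the replica method, which relies on an
unproved analytic continuation and on the Parisi ansatz. Rigorous treatments of the
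GREM itself commonly use second moments \cite{JR,K} or Gaussian interpolation
\cite{GS}. These describe typical samples, whereas for large $s$ the characteristic
function is dominated by exponentially rare events.

Here we compare the tree directly with unstructured codes. The main step is the
following encoder. Split the first-stage codewords into $L$ groups and keep the best
word of each group. Then choose among the continuations of these $L$ survivors
\emph{by the second-stage distortion alone}. Since the last choice ignores the first
stage, the two distortions are independent. They are those of two unstructured
codes, with the first codebook $L$ times smaller than before and the second $L$
times larger. Thus rate can be moved from an earlier stage to a later one, and when
$R_1>R_2$ the two rates can be made equal. A three-line moment inequality shows that
nothing better is possible.

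Several ingredients have precedents. Bounding a maximum by a sum of powers is
standard. Doing so with an ordered sequence of powers is an elementary counterpart of
Guerra's bound \cite{G03}, which Giardin\`a and Starr \cite{GS} adapted to the
Gaussian GREM. They also deduce their lower bound for the GREM from that for the
REM, working in the regime that corresponds to $R_1<R_2$. For $L=1$ our encoder is
greedy search, whose optimality in the corresponding regime of the continuous GREM
was shown by Addario-Berry and Maillard \cite{AM}. Tree encoders that keep a list of
survivors go back to Jelinek and Anderson \cite{JA}, who rank paths by accumulated
distortion. What we add is selection within fixed groups by the current stage only.
This gives exact independence and settles the harder case $R_1>R_2$. We know of no
earlier use of it for this problem.

The proof also corrects one reading of the result. For $R_1>R_2$, the formula in
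\cite{M09} has two pieces that meet at an unspecified point $s^*$, and the
accompanying discussion says that the tree is inferior to an unstructured code for
large $s$. The formula is right, but there is no such loss: both pieces equal the
unstructured exponent. This agrees with the replica prediction in \cite{OTT}. The
free-energy and channel-coding remarks of \cite{M09} are separate from this result,
and we do not revisit them.

Section 2 fixes notation, and Section 3 defines the ensembles and the functions in
the formula. Section 4 states the result and gives its complete proof. The Appendix
translates it into the form printed in \cite{M09} and proves the extension to $k$
stages.

\section{Notation Conventions}

Logarithms are natural, $h$ is the binary entropy function, and $\Bin(m)$ is the law
of the number of heads in $m$ fair tosses. For positive sequences, $a_n\dle b_n$
stands for $\limsup_n\frac1n\ln(a_n/b_n)\le0$, and $a_n\doteq b_n$ means that this
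holds in both directions. Ties in a minimization go to the smallest index.

For a nonnegative random variable $W$ with finitely many values, let
$\|W\|_t=(\E\{W^t\})^{1/t}$ for $0<t<\infty$, and let $\|W\|_\infty$ be its largest
possible value. We use three facts, valid for $0<t\le\infty$:
\begin{enumerate}
\item[(a)] $\|W\|_t$ is nondecreasing in $t$, by Jensen's inequality.
\item[(b)] $\|VW\|_t=\|V\|_t\|W\|_t$ if $V$ and $W$ are independent.
\item[(c)] $\|\max_{i\le M}W_i\|_t\le M^{1/t}\|W_1\|_t$ if the $W_i$ are identically
distributed, because $\max_iW_i^t\le\sum_iW_i^t$. (For $t=\infty$ this is immediate.)
\end{enumerate}
The only other outside fact we need is
$e^{nh(d/n)}/(n+1)\le\binom nd\le e^{nh(d/n)}$ \cite[Theorem 11.1.3]{CT}.

\section{Background}

\subsection{The Code Ensembles}

The source word is uniform on $\{0,1\}^n$. All code bits are fair coin tosses,
independent of each other and of the source. The distortion $\Delta$ is the Hamming
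distance from the source word to the nearest codeword. Expectations are over both
the source and the code.

In the \emph{ordinary ensemble} there are $M$ codewords of length $n$, so $\Delta$
is the minimum of $M$ independent $\Bin(n)$ variables. We denote its characteristic
function $\E\{e^{-s\Delta}\}$ by $G_s(n,M)$.

In the \emph{hierarchical ensemble}, $n=n_1+n_2$. There are $M_1$ first-stage words
of length $n_1$, and each has its own $M_2$ continuations of length $n_2$. Let $D_i$
be the distance of first-stage word $i$ from the first source segment. Let $D_{i,j}$
be the distance of its $j$th continuation from the second segment. Given any source
word, all these distances are independent, with $D_i\sim\Bin(n_1)$ and
$D_{i,j}\sim\Bin(n_2)$. The same is therefore true unconditionally. We have
\[
\Delta=\min_{i\le M_1}(D_i+F_i),\qquad F_i=\min_{j\le M_2}D_{i,j},
\]
which is the ground-state energy of a two-level GREM with binomial branch energies.
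For this ensemble write $\Psi_n(s)=\E\{e^{-s\Delta}\}$. We let $n\to\infty$ with
$n_1/n\to\lambda\in(0,1)$ and $M_i\doteq e^{n_iR_i}$, where $R_1,R_2\ge0$. The
average rate is $R=\lambda R_1+(1-\lambda)R_2$.

\subsection{The Functions $u$ and $v$}

For any rate $0\le R<\ln2$, let $\delta(R)\in(0,\frac12]$ solve $h(\delta)=\ln2-R$,
and put $s_R=\ln[(1-\delta(R))/\delta(R)]$. For $R\ge\ln2$ put $\delta(R)=0$ and
$s_R=\infty$. Note that $s_R$ is nondecreasing in $R$. As in \cite{M09}, define
\[
v(s,R)=\ln2-R-\ln(1+e^{-s}),\qquad
u(s,R)=\begin{cases}s\,\delta(R),&s\le s_R,\\ v(s,R),&s>s_R.\end{cases}
\]
Let $\nu_t=1/(1+e^t)$. Since $h(\nu_t)=t\nu_t+\ln(1+e^{-t})$,
\begin{equation}\label{v}
v(t,R)=t\nu_t+\ln2-R-h(\nu_t).
\end{equation}
Put $w(t,R)=v(t,R)/t$ and $w(\infty,R)=0$. For each $t$, this is an affine function
of $R$. For $s>0$,
\begin{equation}\label{uw}
u(s,R)=s\,w(\tau_R,R),\qquad\text{where }\tau_R=\max\{s,s_R\}.
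\end{equation}
Indeed, for $s>s_R$ this is the definition of $u$. For $s\le s_R<\infty$ it is
\eqref{v} at $t=s_R$, where $\nu_t=\delta(R)$. For $s_R=\infty$ both sides vanish.

\section{The Characteristic Function of the Distortion}

The result to be proved is the following. \emph{For all $s\ge0$, $R_1,R_2\ge0$ and
$\lambda\in(0,1)$, the limit $\psi(s,R_1,R_2)=-\lim_n\frac1n\ln\Psi_n(s)$ exists, and}
\begin{equation}\label{main}
\psi(s,R_1,R_2)=
\begin{cases}
\lambda u(s,R_1)+(1-\lambda)u(s,R_2),&R_1\le R_2,\\
u(s,R),&R_1>R_2.
\end{cases}
\end{equation}
Both sides vanish at $s=0$, so we fix $s>0$ from now on.

\subsection{The Ordinary Ensemble}

We first show that
\begin{equation}\label{ord}
G_s(n,M)\doteq e^{-nu(s,R)}\qquad\text{whenever }M\doteq e^{nR}.
\end{equation}
For $D\sim\Bin(n)$ we have $\E\{e^{-tD}\}=[(1+e^{-t})/2]^n$, and so
\begin{equation}\label{norm}
M^{1/t}\|e^{-D}\|_t\doteq e^{-nw(t,R)},\qquad 0<t\le\infty.
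\end{equation}
By (a) and (c), $\|e^{-\Delta}\|_s\le M^{1/t}\|e^{-D}\|_t$ for $t\ge s$. Take
$t=\tau_R$ and raise to the power $s$. By \eqref{uw}, this gives
$G_s(n,M)\dle e^{-nu(s,R)}$.

For the other direction, let $d=\lfloor n\min\{\delta(R),\nu_s\}\rfloor$ and
$q=2^{-n}\binom nd$. Some codeword lies at distance $d$ with probability
$1-(1-q)^M\ge1-e^{-Mq}\ge\frac12\min\{1,Mq\}$. Hence
\[
G_s(n,M)\ge\tfrac12\,e^{-sd}\min\{1,Mq\}.
\]
If $s\le s_R$, then $d/n\to\delta(R)$ and $Mq\dge1$, so the right side has exponent
$s\delta(R)$. If $s>s_R$, then $d/n\to\nu_s<\delta(R)$ and $Mq\to0$. The exponent is
then $s\nu_s+\ln2-R-h(\nu_s)$, which is $v(s,R)$ by \eqref{v}. This proves
\eqref{ord}.

\subsection{The Hierarchical Ensemble}

\paragraph{Upper bound on $\Psi_n$.}
For $s\le t_1\le t_2\le\infty$, facts (a)--(c) give
\begin{align}
\|e^{-\Delta}\|_s
&\le\bigl\|\max_i e^{-D_i}e^{-F_i}\bigr\|_{t_1}\nonumber\\
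&\le M_1^{1/t_1}\|e^{-D_1}\|_{t_1}\cdot\|e^{-F_1}\|_{t_1}\nonumber\\
&\le M_1^{1/t_1}\|e^{-D_1}\|_{t_1}\cdot M_2^{1/t_2}\|e^{-D_{1,1}}\|_{t_2}.
\label{up}
\end{align}
By \eqref{norm}, therefore,
\[
\Psi_n(s)\dle\exp\{-ns[\lambda w(t_1,R_1)+(1-\lambda)w(t_2,R_2)]\}.
\]
If $R_1\le R_2$, take $t_1=\tau_{R_1}\le t_2=\tau_{R_2}$. If $R_1>R_2$, take
$t_1=t_2=\tau_R$; the bracket then equals $w(\tau_R,R)$, since $w$ is affine in the
rate. In both cases \eqref{uw} turns the exponent into the right side of
\eqref{main}.

\paragraph{Lower bound on $\Psi_n$.}
We claim that for all positive integers $K$ and $L$ with $KL\le M_1$,
\begin{equation}\label{low}
\Psi_n(s)\ge G_s(n_1,K)\,G_s(n_2,LM_2).
\end{equation}
Fix $L$ disjoint groups of $K$ first-stage indices. Let $I_\ell$ minimize $D_i$ over
group $\ell$, and put $A_\ell=D_{I_\ell}$ and $B_\ell=F_{I_\ell}$. Let $J$ minimize
$B_\ell$ over $\ell\le L$. Then $\Delta\le A_J+B_J$.

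Given all the first-stage distances, $I_1,\dots,I_L$ are fixed distinct indices, so
$B_1,\dots,B_L$ are independent copies of $F_1$. This conditional law is always the
same, so the vector $B=(B_\ell)$ is independent of the vector $(A_\ell)$. Moreover,
$B_J=\min_\ell B_\ell$ is distributed as the minimum of $LM_2$ independent
$\Bin(n_2)$ variables. Each $A_\ell$ is the minimum of $K$ independent $\Bin(n_1)$
variables. Since $J$ is a function of $B$, we get
$\E\{e^{-sA_J}\mid B\}=G_s(n_1,K)$. Thus
\[
\Psi_n(s)\ge\E\bigl\{e^{-sB_J}\,\E\{e^{-sA_J}\mid B\}\bigr\}
=G_s(n_1,K)\,G_s(n_2,LM_2),
\]
as claimed.

If $R_1\le R_2$, take $L=1$ and $K=M_1$. By \eqref{ord}, the right side of
\eqref{low} has exponent $\lambda u(s,R_1)+(1-\lambda)u(s,R_2)$.

If $R_1>R_2$, take $L=\lceil e^{n_1(R_1-R)}\rceil$ and $K=\lfloor M_1/L\rfloor$. Here
$R>0$, so $K\ge1$ for large $n$. Because $\lambda(R_1-R)=(1-\lambda)(R-R_2)$,
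\[
K\doteq e^{n_1R},\qquad LM_2\doteq e^{n_2R}.
\]
Both codes in \eqref{low} now have rate $R$, and by \eqref{ord} the exponent is
$u(s,R)$. The two bounds agree in both cases, and the proof of \eqref{main} is
complete.\hfill$\square$

\subsection{Consequences and More Stages}

Fact (c) does not require independence. The upper bound in \eqref{ord} therefore
holds for every fixed code with $M$ words, since each word is at a $\Bin(n)$ distance
from the uniform source. So no code of rate $R$ has an exponent smaller than
$u(s,R)$, and the hierarchical ensemble is optimal for all $s\ge0$ when $R_1\ge R_2$.
The exponent \eqref{main} is also attained without a full search, because the encoder
behind \eqref{low} computes at most $M_1+LM_2$ segment distances.

An extension to $k$ stages is anticipated in \cite{M09} but not carried out. Suppose
that every node at depth $i-1$ has $M_i\doteq e^{n_iR_i}$ outgoing branches, each
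carrying an independent random word of length $n_i$. Here $n=n_1+\dots+n_k$,
$n_i/n\to\lambda_i>0$ and $R_i\ge0$. Take the greatest convex function lying below
the points
\begin{equation}\label{pts}
\Bigl(\sum_{j\le i}\lambda_j,\ \sum_{j\le i}\lambda_jR_j\Bigr),\qquad i=0,1,\dots,k,
\end{equation}
and let $R_i^*$ be its slope over the $i$th interval. This is the hull construction
familiar from the Gaussian GREM \cite{BK}. Subsection A.2 shows, by the same two
arguments, that
\begin{equation}\label{kst}
-\lim_{n\to\infty}\frac1n\ln\E\{e^{-s\Delta}\}=\sum_{i=1}^k\lambda_i\,u(s,R_i^*).
\end{equation}
In particular, the tree structure costs nothing in the exponent if, for every $i$,
the average rate of the first $i$ stages is at least the overall rate.

\section*{Appendix}

\subsection*{A.1 The Original Form of Eq.\ \eqref{main}}

For rates in $(0,\ln2)$, the result is given in \cite{M09} as $\psi=\min\{f,a\}$,
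where $a=\lambda u(s,R_1)+(1-\lambda)u(s,R_2)$ and
\[
f=\begin{cases}
u(s,R),&R_1>R_2\text{ and }s\le s_{R_1},\\
\lambda s\delta(R_1)+(1-\lambda)u(s,R_2),&\text{otherwise.}
\end{cases}
\]
It is further stated that the minimum is $a$ when $R_1<R_2$, and that it switches
from $f$ to $a$ at a unique $s^*>0$ when $R_1>R_2$. We check that \eqref{main} gives
all of this, with $s^*=s_{R_1}$.

Let $r\in(0,\ln2)$. Since $\partial v/\partial t=\nu_t$, eq.\ \eqref{v} gives
$t^2\,\partial w(t,r)/\partial t=r+h(\nu_t)-\ln2$. So $w(t,r)$ increases strictly up
to $t=s_r$, where it equals $\delta(r)$, and decreases strictly afterwards. This has
two consequences. First, $u(s,r)\le s\delta(r)$, strictly if $s>s_r$. Second,
$s\,w(t,r)\le u(s,r)$ for $t\ge s$, strictly if $t\ne\tau_r$.

If $R_1<R_2$, the first inequality gives $f\ge a=\psi$. Now let $R_1>R_2$. For
$0<s<s_{R_1}$ we have $\tau_R<\tau_{R_1}$, and the second inequality gives
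\[
\psi=f=\lambda s\,w(\tau_R,R_1)+(1-\lambda)s\,w(\tau_R,R_2)<a.
\]
For $s\ge s_{R_1}$, we have $u=v$ at all three rates $R_1$, $R$ and $R_2$, so
$a=v(s,R)=\psi$. In this range $f-a=\lambda[s\delta(R_1)-u(s,R_1)]$, which is zero at
$s=s_{R_1}$ and positive beyond it.

\subsection*{A.2 Proof of Eq.\ \eqref{kst}}

The convex minorant is a polygon whose corners and endpoints are among the points
\eqref{pts}. Hence $0\le R_1^*\le\dots\le R_k^*$, and the gaps
$g_i=\sum_{j\le i}\lambda_j(R_j-R_j^*)$ are nonnegative. They vanish at $i=0$, at
$i=k$, and wherever $R_i^*<R_{i+1}^*$.

\paragraph{Upper bound.}
Let $\Delta_i$ be the least distortion over stages $i,\dots,k$ below a fixed node of
depth $i-1$, with $\Delta_{k+1}=0$. Put $t_0=s$ and $t_i=\tau_{R_i^*}$, which is a
nondecreasing sequence. As in \eqref{up},
\[
\|e^{-\Delta_i}\|_{t_{i-1}}\dle e^{-n_iw(t_i,R_i)}\,\|e^{-\Delta_{i+1}}\|_{t_i}.
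\]
Chaining these bounds gives
$\E\{e^{-s\Delta}\}\dle\exp\{-ns\sum_i\lambda_iw(t_i,R_i)\}$. On a maximal run of
indices with equal $R_i^*$, the power $t_i$ is constant and
$\sum\lambda_iR_i=\sum\lambda_iR_i^*$. Since $w$ is affine in the rate, we may replace
every $R_i$ by $R_i^*$ in the sum. Now apply \eqref{uw}.

\paragraph{Lower bound.}
Put $L_0=1$ and
\[
L_i=\min\{\lceil e^{ng_i}\rceil,\ L_{i-1}M_i\},\qquad
K_i=\lfloor L_{i-1}M_i/L_i\rfloor\ge1.
\]
Since $g_{i-1}+\lambda_iR_i=g_i+\lambda_iR_i^*\ge g_i$, induction gives
$L_i\doteq e^{ng_i}$ and $K_i\doteq e^{n_iR_i^*}$.

Start with the root as the only survivor. At stage $i$, label the $L_{i-1}M_i$
branches that leave the survivors by the pairs (survivor number, child number). Take
$L_i$ disjoint groups of $K_i$ labels, fixed in advance. In group $\ell$, select the
branch of least stage-$i$ distortion. Its endpoint is the $\ell$th new survivor, and
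we denote its accumulated distortion by $S_{i,\ell}$, with $S_{0,1}=0$. We claim that
\[
\E\{e^{-sS_{i,\ell}}\}=\prod_{j\le i}G_s(n_j,K_j)\qquad\text{for every }\ell\le L_i.
\]
Given the distortions of all earlier stages, the labeled stage-$i$ distortions are
independent $\Bin(n_i)$ variables. This array is therefore independent of the earlier
stages. Conditioning on it fixes the winning label of group $\ell$ and its
distortion, and leaves the law of every $S_{i-1,\ell'}$ unchanged. By induction, the
winner's parent contributes the factor $\prod_{j<i}G_s(n_j,K_j)$, whichever survivor
it is. Averaging over the array contributes $G_s(n_i,K_i)$, which proves the claim.
Finally $\Delta\le S_{k,1}$, and \eqref{ord} gives the matching bound.\hfill$\square$

\end{document}
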